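\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\leD}{\le_{\mathrm{st}}}
\newcommand{\iid}{i.i.d.}

\title[Finitary codings by sequential sampling]{Finitary codings for the random-cluster model and monotone specifications by sequential sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harel and Spinka proved that the random-cluster model on a quasi-transitive graph is a finitary factor of \iid\ when its free and wired measures agree, and that the coding radius has exponential tails below the critical point. We give a simpler proof of this theorem and of its version for general monotone specifications.

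Glauber dynamics and coupling-from-the-past are replaced by one pass through the sites, in the order of \iid\ labels, in which each spin is drawn conditionally on the earlier ones. The pass yields an exact sample and is monotone in both the boundary condition and the volume. It requires no irreducibility. Under weak spatial mixing, rounding the labels gives a space-time finitary coding with exponential tails on every bounded-degree graph, with no mixing-time estimate and no assumption on growth.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Place independent random labels on the sites of an infinite graph. Can a given random field be computed from these labels by a rule which respects the symmetries of the graph and inspects only finitely many labels for each output? Van den Berg and Steif~\cite{BS} showed that, for the plus state of the Ising model on $\Z^d$, such a \emph{finitary coding} exists precisely when the Gibbs measure is unique. The random-cluster model has interactions of unbounded range. H\"aggstr\"om, Jonasson and Lyons~\cite{HJL} constructed codings for its free and wired measures, and Harel and Spinka~\cite{HS} obtained a finitary coding whenever these two measures are equal. All three works run a Markov chain from the infinite past, following Propp and Wilson~\cite{PW}.

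The purpose of this paper is to prove the theorem of Harel and Spinka without a Markov chain. Allow an edge to be closed, blank or open, and order these states as $0<*<1$. Given a configuration with finitely many blanks, fill them in one at a time, in the order of their labels, each according to its conditional law given the edges which are not blank. Every step preserves the order on configurations. Now start from a blank ball surrounded by open edges, or from a blank ball surrounded by closed edges. As the ball grows, the first starting point decreases and the second increases, and so the two outputs do the same. Once they agree at an edge, its state is known.

As in~\cite{HS}, the argument is carried out for monotone specifications, with no continuity assumption. It also controls the number of random bits used at each site, since the pass only makes finitely many comparisons of real numbers, and these are usually decided by the first few digits.

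\subsection{Definitions}

Graphs are infinite, simple, connected and locally finite. Let $\Gamma$ be a group of automorphisms of a graph $G=(\VV,E)$, let $S$ be countable, and let $\mu$ be a probability measure on $S^\VV$. A \emph{coding} of $\mu$ is a measurable function $\varphi$ of an \iid\ process $Y=(Y_v)_{v\in\VV}$ such that $\varphi(Y)$ has law $\mu$ and $\varphi$ commutes with $\Gamma$ on an invariant set of full measure. The \emph{coding radius} $R_v$ is the least $r$ such that the labels within distance $r$ of $v$ determine $\varphi(Y)_v$, in the sense that resampling all other labels almost surely leaves this value unchanged. If every $R_v$ is almost surely finite, the coding is \emph{finitary}.

We call $\mu$ \emph{$\Gamma$-fiid} if it has a coding, \emph{$\Gamma$-ffiid} if it has a finitary coding, and \emph{$\Gamma$-fv-ffiid} if it has a finitary coding in which $Y_v$ takes finitely many values. We omit $\Gamma$ when it is the full automorphism group. A coding has \emph{exponential tails} if $\Pr(R_v\ge r)\le Ce^{-cr}$, and \emph{stretched-exponential tails} if $\Pr(R_v\ge r)\le Ce^{-r^c}$, for some $C,c>0$ and all $v$ and $r$. For fields indexed by edges, these definitions are applied to the line graph of $G$.\footnote{Every automorphism of the line graph is induced by one of $G$, by Whitney's theorem in the form given by Jung~\cite{J}. It is therefore enough to consider automorphisms of $G$.}

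\subsection{The random-cluster model}

Fix $p\in[0,1]$ and $q\ge1$. For finite $\Lambda\subset\VV$, let $E(\Lambda)$ be the set of edges with both endpoints in $\Lambda$, and let $\partial\Lambda$ be the set of vertices of $\Lambda$ with a neighbor outside $\Lambda$. The free ($i=0$) and wired ($i=1$) measures on $\{0,1\}^{E(\Lambda)}$ are
\[
\phi^i_\Lambda(\omega)\ \propto\ q^{k^i(\omega)}\prod_{e\in E(\Lambda)}p^{\omega_e}(1-p)^{1-\omega_e}.
\]
Here $k^0$ counts all open clusters in $\Lambda$, and $k^1$ counts those which avoid $\partial\Lambda$. As $\Lambda\uparrow\VV$, these measures converge weakly to measures $\phi^0_{p,q}$ and $\phi^1_{p,q}$ on $\{0,1\}^E$; see~\cite{G,HJL}. We write $\phi_{p,q}$ when the limits are equal. Let $p_c^1(q)$ be the supremum of those $p$ for which all clusters are $\phi^1_{p,q}$-almost surely finite.

The following is the main theorem of~\cite{HS}.

\begin{theorem}[{\cite[Theorem~1]{HS}}]\label{thm:fk}
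Let $G$ be an infinite quasi-transitive graph, $p\in[0,1]$ and $q\ge1$.
\begin{itemize}
\item The measures $\phi^0_{p,q}$ and $\phi^1_{p,q}$ are fiid.
\item If they are equal, then $\phi_{p,q}$ is ffiid.
\item If $p<p_c^1(q)$, then they are equal and $\phi_{p,q}$ is ffiid with exponential tails.
\end{itemize}
\end{theorem}

For the first two items, our proof needs only Holley's inequality, which shows that the model is monotone. For the third, we bound the tail of the coding radius by a connection probability. Like Harel and Spinka, we then quote the exponential decay of that probability from~\cite{DRT}.

The same coding shortens the proof of the finite-valued result.

\begin{theorem}[{\cite[Theorem~3]{HS}}]\label{thm:fk-fv}
Let $G=\Z^d$ with $d\ge2$, and let $\Gamma$ be its group of translations. If $q\ge1$ and $p<p_c^1(q)$, then $\phi_{p,q}$ is $\Gamma$-fv-ffiid with stretched-exponential tails.
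\end{theorem}

For this theorem we still use a conversion result of Spinka~\cite{S}, as is done in~\cite{HS}. That result plays no part in Theorem~\ref{thm:fk}.

\subsection{Discussion}

Both our proof and that of~\cite{HS} rest on a monotone coupling of the finite-volume measures which is equivariant, and in which the sample in a finite set uses only the labels in that set. Some construction is needed here, since stochastic domination alone does not provide invariant monotone couplings~\cite{M}. The last step, which traps the spin between the two extremal samples and bounds their disagreement by a total variation distance, is taken from~\cite{HS}, and the trapping idea goes back to~\cite{PW,BS}. The simplification is in the coupling.

In~\cite{HS}, an update conditions on the current values of \emph{all} other spins, so a sweep through the sites does not give an exact sample. One therefore proves that the chain of sweeps converges, composes the sweeps backwards, establishes monotonicity in the initial state, the volume and the time, and sends the time to infinity. Our update conditions only on the spins already chosen. One sweep is then exact, by the chain rule, and the volume becomes part of the initial state, so that a single monotonicity statement suffices. The irreducibility hypothesis, which was needed for the convergence of the chain, disappears.

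The saving is larger for space-time codings. In~\cite[Sections~5 and~6]{HS}, these require an extension of the Martinelli--Olivieri mixing-time theorem and a special ordering of the sites built from finite-valued labels. We use a union bound instead, and obtain a stronger statement (Theorem~\ref{thm:st}). On the other hand, our steps use finite-volume marginals which may be expensive to compute, and they give no information on the mixing time of the Glauber dynamics.

The ingredients of the coupling are well known. Revealing spins one at a time is the basis of disagreement percolation~\cite{BM}. Duminil-Copin, Raoufi and Tassion~\cite[Section~2]{DRT} encode a monotonic measure on a finite set by successive conditional quantiles, and use the monotonicity of this encoding under conditioning. Invariant random orders appear in work of Kieffer~\cite{K}, and the order given by \iid\ labels schedules the sweeps in~\cite{HS}. Our observation is that the quantile encoding, run in this order, couples all volumes at once and so makes the dynamics unnecessary. We are not aware of an earlier use of it for this purpose.

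Coupling-from-the-past has remained the usual tool in later work, such as~\cite{ARS,RS,F}. The closest argument which avoids it is due to Tim\'ar~\cite{T}, who applies Strassen's theorem along a hyperfinite exhaustion. It gives codings for monotone limits, including random-cluster measures, and finitary codings for the uniform spanning forest and for the Ising model in its uniqueness regime. It requires amenability and does not give the radius bound~\eqref{eq:radius} below. Anand and Jerrum~\cite{AJ} sample infinite spin systems by a recursive use of conditional marginals, assuming strong spatial mixing.

The results of~\cite{HS} on the Potts, loop $O(n)$ and long-range Ising models are deduced there from the theorems reproved here, and we do not repeat those deductions. We also do not revisit the non-existence result~\cite[Theorem~2]{HS}, whose proof is independent of the construction.

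\subsection{Organization of the paper}

The general results are stated in Section~\ref{sec:general} and applied to the random-cluster model in Section~\ref{sec:proofs}. Section~\ref{sec:construction} contains the coupling and completes the proof of Theorem~\ref{thm:fk}. Sections~\ref{sec:st} and~\ref{sec:fv} treat space-time and finite-valued codings.

\subsection{Notation}

The ball of radius $r$ around $v$ is denoted by $\VV_{v,r}$. Configurations are compared coordinatewise. We write $\mu\leD\nu$ if $\mu(A)\le\nu(A)$ for all increasing events $A$, and $\|\mu-\nu\|_{TV}:=\sup_A|\mu(A)-\nu(A)|$, the supremum being over all events.

\section{Finitary codings for monotone specifications}\label{sec:general}

\subsection{The general framework}

We use the framework of~\cite{HS}. Let $S$ be a countable totally ordered set with at least two elements and a largest element $+$. Let $\Omega^+$ consist of the configurations in $S^\VV$ which equal $+$ at all but finitely many sites. If $S$ has a smallest element $-$, define $\Omega^-$ in the same way. For finite $V\subset\VV$, let $\Omega_V^\tau$ be the set of configurations which equal $\tau$ outside $V$.

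An \emph{upwards specification} $\rho$ assigns to each finite $V$ and each \emph{boundary condition} $\tau\in\Omega^+$ a probability measure $\rho_V^\tau$ on $\Omega_V^\tau$. This measure depends only on the values of $\tau$ outside $V$, and
\begin{equation}\label{eq:consistency}
\rho_V^\tau(\,\cdot\mid\Omega_W^\tau)=\rho_W^\tau\qquad\text{whenever $W\subset V$ and $\rho_V^\tau(\Omega_W^\tau)>0$.}
\end{equation}
An \emph{upwards-downwards specification} is defined identically, with boundary conditions in $\Omega^+\cup\Omega^-$. In either case, $\rho$ is \emph{monotone} if $\rho_V^\tau\leD\rho_V^{\tau'}$ for all $V$ and all boundary conditions $\tau\le\tau'$. It is \emph{$\Gamma$-invariant} if each $\gamma\in\Gamma$ maps $\rho_V^\tau$ to $\rho_{\gamma V}^{\gamma\tau}$.

Write $\rho_V^+$ and $\rho_V^-$ for the measures with constant boundary conditions. For monotone $\rho$, it is standard, and a special case of Lemma~\ref{lem:compare} below, that
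\begin{equation}\label{eq:volume}
\rho_V^-\leD\rho_W^-\leD\rho_W^+\leD\rho_V^+\qquad\text{for }V\subset W,
\end{equation}
where only the last inequality applies to an upwards specification. We denote by $\mu^\pm$ the weak limit of $\rho_V^\pm$ as $V\uparrow\VV$. If $S$ is finite, these limits are probability measures by~\eqref{eq:volume}. If $S$ is infinite, mass may be lost. For an upwards-downwards specification, put
\[
\delta_v(r):=\big\|\rho^+_{\VV_{v,r}}(\sigma_v\in\cdot)-\rho^-_{\VV_{v,r}}(\sigma_v\in\cdot)\big\|_{TV}.
\]
We say that \emph{weak spatial mixing} holds if $\delta_v(r)\le Ce^{-cr}$ for some $C,c>0$ and all $v$ and $r$.

\subsection{The general results}

The first result is~\cite[Theorem~7]{HS} without its hypotheses of irreducibility and quasi-transitivity.

\begin{theorem}\label{thm:spec}
Let $\Gamma$ be a group of automorphisms of $G$.
\begin{enumerate}
\item Let $\rho$ be a monotone $\Gamma$-invariant upwards specification whose limit $\mu^+$ is a probability measure. Then $\mu^+$ is $\Gamma$-fiid.
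\item Let $S$ be finite and let $\rho$ be a monotone $\Gamma$-invariant upwards-downwards specification. Then each of $\mu^+$ and $\mu^-$ has a coding with
\begin{equation}\label{eq:radius}
\Pr(R_v>r)\le(|S|-1)\,\delta_v(r)\qquad\text{for all $v\in\VV$ and $r\ge0$.}
\end{equation}
In particular, $\mu^+$ is $\Gamma$-ffiid if $\mu^+=\mu^-$.
\end{enumerate}
\end{theorem}

Suppose now that each label is a sequence $Y_v=(Y_v(i))_{i\ge0}$, where all the $Y_v(i)$ are \iid\ and finite-valued. The \emph{space-time coding radius} $R_v^*$ is the least $m$ such that $\varphi(Y)_v$ is determined by the variables $Y_w(i)$ with $w\in\VV_{v,m}$ and $i\le m$. The coding is \emph{space-time finitary} if every $R_v^*$ is almost surely finite.

\begin{theorem}\label{thm:st}
In the setting of Theorem~\ref{thm:spec}(2), the measure $\mu^+$ has a coding, with $Y_v(i)$ uniform on $\{0,1\}^2$, such that
\begin{equation}\label{eq:st}
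\Pr(R_v^*>m)\le(|S|-1)\,\delta_v(r)+4|S|\,|\VV_{v,r}|^2\,2^{-m}\qquad\text{for all $v\in\VV$ and $m\ge r\ge0$.}
\end{equation}
If $\mu^+=\mu^-$, this coding is space-time finitary. If $G$ has bounded degree and weak spatial mixing holds, then $R_v^*$ has exponential tails.
\end{theorem}

This strengthens~\cite[Theorem~8]{HS}, which assumes irreducibility, a geometric condition on the spheres of $G$, and that there are only finitely many single-site conditional laws. Exponential tails are obtained there when balls have volume $\exp(o(r/\log r))$.

\begin{corollary}\label{cor:fv}
In the setting of Theorem~\ref{thm:spec}(2), suppose that $G$ is $\Z^d$ or its line graph, that $\Gamma$ is the group of translations, and that weak spatial mixing holds. Then $\mu^+$ is $\Gamma$-fv-ffiid with stretched-exponential tails.
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

Here we deduce Theorems~\ref{thm:fk} and~\ref{thm:fk-fv} from the general results. The deduction is the one in~\cite{HS}, with its standard steps written out. We use two known facts.

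\smallskip\noindent
\emph{Holley's inequality}~\cite[Theorem~4.8]{GHM}. Let $\nu,\nu'$ be fully supported probability measures on $\{0,1\}^A$, with $A$ finite. Suppose that $\nu(\omega_e=1\mid\omega_{A\setminus\{e\}}=\eta)\le\nu'(\omega_e=1\mid\omega_{A\setminus\{e\}}=\eta')$ for all $e\in A$ and $\eta\le\eta'$. Then $\nu\leD\nu'$.

\smallskip\noindent
\emph{Sharpness} (\cite[Theorem~1.2]{DRT} and the sentence following it, which covers quasi-transitive graphs). If $G$ is quasi-transitive, $q\ge1$ and $p<p_c^1(q)$, then there are $C,c>0$ such that
\begin{equation}\label{eq:sharp}
\phi^1_{\VV_{x,n}}(x\leftrightarrow\partial\VV_{x,n})\le Ce^{-cn}\qquad\text{for all $x\in\VV$ and $n\ge1$,}
\end{equation}
where $\leftrightarrow$ denotes connection by an open path.

\begin{proof}[Proof of Theorem~\ref{thm:fk}]
We may assume that $0<p<1$, as otherwise the measures are point masses. Take the edges as sites and $S=\{0,1\}$. For finite $A\subset E$ and $\tau\in\Omega^+\cup\Omega^-$, let
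\[
\rho_A^\tau(\omega)\ \propto\ q^{k_A(\omega)}\prod_{e\in A}p^{\omega_e}(1-p)^{1-\omega_e},\qquad\omega\in\Omega_A^\tau,
\]
where $k_A$ counts the finite clusters containing an endpoint of an edge of $A$. For $A'\subset A$, the difference $k_A-k_{A'}$ does not depend on the edges of $A'$, so~\eqref{eq:consistency} holds. Invariance is clear. Given all other edges, an edge is open with probability $p$ if, without it, its endpoints are connected or both lie in infinite clusters. Otherwise it is open with probability $p/(p+q(1-p))\le p$. This probability is increasing in the other edges, so $\rho$ is monotone by Holley's inequality.

As measures on $\{0,1\}^{E(\Lambda)}$, we have
\begin{equation}\label{eq:identify}
\rho^-_{E(\Lambda)}=\phi^0_\Lambda\qquad\text{and}\qquad\rho^+_{E(\Lambda)}\leD\phi^1_\Lambda.
\end{equation}
The second relation follows from Holley's inequality, since a path which leaves $\Lambda$ must visit $\partial\Lambda$. It is an equality if $G\setminus\Lambda$ has no finite component, because the infinite clusters are then exactly those which meet $\partial\Lambda$. Such sets $\Lambda$ exhaust $\VV$: add to a ball the finitely many finite components of its complement. Hence $\mu^-=\phi^0_{p,q}$ and $\mu^+=\phi^1_{p,q}$, and Theorem~\ref{thm:spec}(2) gives the first two items.

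For the third, let $x$ be an endpoint of $e$ and let $\Lambda=\VV_{x,n}$ with $n\ge1$. Under $\phi^1_\Lambda$, let $D$ be the set of vertices not connected to $\partial\Lambda$. The event $\{D=D_0\}$ does not depend on the edges of $E(D_0)$, and on it all edges leaving $D_0$ are closed. Given this event, the configuration on $E(D_0)$ therefore has law $\phi^0_{D_0}$. If $e$ is open and $x\in D$, then $e\in E(D)$. Moreover, $\phi^0_{D_0}(\omega_e=1)\le\phi^0_\Lambda(\omega_e=1)$ whenever $e\in E(D_0)$, by~\eqref{eq:volume}. Thus
\[
\phi^1_\Lambda(\omega_e=1)\le\phi^0_\Lambda(\omega_e=1)+\phi^1_\Lambda(x\leftrightarrow\partial\Lambda).
\]
In the line graph, the ball of radius $n+1$ around $e$ contains $E(\Lambda)$. So~\eqref{eq:volume} and~\eqref{eq:identify} give
\[
\delta_e(n+1)\le\phi^1_\Lambda(x\leftrightarrow\partial\Lambda).
\]
For $p<p_c^1(q)$, weak spatial mixing now follows from~\eqref{eq:sharp}. The measures $\mu^-\leD\mu^+$ then have the same one-edge marginals, so they are equal, and~\eqref{eq:radius} gives exponential tails.
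\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fk-fv}]
We have just verified weak spatial mixing, so Corollary~\ref{cor:fv} applies.
\end{proof}

\section{Construction of codings via sequential sampling}\label{sec:construction}

In this section $\rho$ is a monotone $\Gamma$-invariant specification of either kind. We build the coupling described in the introduction and prove Theorem~\ref{thm:spec}. No outside result is used.

\subsection{Partial configurations}

A \emph{partial configuration} $\xi$ is obtained from a boundary condition $\tau$ by replacing the spins in a finite set $V$ with the symbol $*$. We call these sites \emph{blank} and write $\rho^\xi:=\rho_V^\tau$. Extend the order on $S$ to a partial order on $S\cup\{*\}$ by declaring that
\[
-\ <\ *\ <\ +,
\]
omitting the first relation if $S$ has no smallest element. The symbol $*$ is not comparable to any other spin.

\begin{lemma}\label{lem:compare}
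If $\xi\le\xi'$, then $\rho^\xi\leD\rho^{\xi'}$.
\end{lemma}

\begin{proof}
Let $W$ be the set of sites blank in both $\xi$ and $\xi'$, and sample $\sigma\sim\rho^\xi$ and $\sigma'\sim\rho^{\xi'}$ independently. At a site blank only in $\xi$ we have $\sigma'=+$, and at a site blank only in $\xi'$ we have $\sigma=-$. Hence $\sigma\le\sigma'$ outside $W$, and so $\rho_W^\sigma\leD\rho_W^{\sigma'}$. By~\eqref{eq:consistency}, the expectations of these two random measures are $\rho^\xi$ and $\rho^{\xi'}$.
\end{proof}

\subsection{The coupled sampler}

For a probability measure $\nu$ on $S$, define the \emph{quantile} $Q_\nu(u)$ by
\[
Q_\nu(u)=s\quad\Longleftrightarrow\quad\nu(\{t:t<s\})\le u<\nu(\{t:t\le s\}).
\]
These intervals are disjoint and have lengths $\nu(s)$. So $Q_\nu$ is defined for almost every $u\in[0,1)$ and maps the uniform law to $\nu$. If $\nu\leD\nu'$, then $Q_\nu\le Q_{\nu'}$ wherever both are defined.

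Let $Y_v=(T_v,U_v)$, where all the variables $T_v$ and $U_v$ are independent and uniform on $[0,1)$. For a site $v$ and a partial configuration $\xi$, let $F_v\xi$ equal $\xi$ away from $v$, and set
\[
(F_v\xi)_v:=Q_\nu(U_v),\qquad\text{where }\nu=\rho^\xi(\sigma_v\in\cdot).
\]
If $v$ is not blank, then $\nu$ is a point mass and $F_v\xi=\xi$. Only countably many laws $\nu$ arise in this way. We may therefore work on the $\Gamma$-invariant event of probability one on which all their quantiles are defined at every $U_v$ and the $T_v$ are distinct. Define
\[
\Phi(\xi):=F_{v_n}\cdots F_{v_1}\xi,
\]
where $v_1,\dots,v_n$ are the blank sites of $\xi$, listed so that $T_{v_1}<\dots<T_{v_n}$. This configuration has no blanks, and it depends only on $\xi$ and the labels at $v_1,\dots,v_n$. Since $\rho$ is invariant, applying $\gamma\in\Gamma$ to both $\xi$ and $Y$ replaces $\Phi(\xi)$ with $\gamma\Phi(\xi)$.

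\begin{lemma}\label{lem:sampler}
The law of $\Phi(\xi)$ is $\rho^\xi$. If $\xi\le\xi'$, then $\Phi(\xi)\le\Phi(\xi')$.
\end{lemma}

\begin{proof}
By~\eqref{eq:consistency}, writing a spin $s$ of positive probability at a blank site $v$ changes $\rho^\xi$ into $\rho^\xi(\,\cdot\mid\sigma_v=s)$. So, given $T$, each spin is drawn from its conditional law under $\rho^\xi$ given the spins drawn before it. The first claim is thus the chain rule.

Each $F_v$ preserves the order on partial configurations, by Lemma~\ref{lem:compare} and the monotonicity of quantiles. Apply the maps $F_v$, in increasing order of $T_v$, at all sites which are blank in $\xi$ or in $\xi'$. Since $F_v$ does nothing when $v$ is not blank, this one composition sends $\xi$ to $\Phi(\xi)$ and $\xi'$ to $\Phi(\xi')$.
\end{proof}

\subsection{Monotonicity and existence of factors}

Let $\xi^{\pm,V}$ be blank on $V$ and equal to $\pm$ elsewhere, and put $X^{\pm,V}:=\Phi(\xi^{\pm,V})$. If $V\subset W$, then $\xi^{-,V}\le\xi^{-,W}\le\xi^{+,W}\le\xi^{+,V}$. By Lemma~\ref{lem:sampler}, $X^{\pm,V}$ has law $\rho_V^\pm$ and
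\begin{equation}\label{eq:sandwich}
X^{-,V}\le X^{-,W}\le X^{+,W}\le X^{+,V}\qquad\text{for }V\subset W.
\end{equation}
Again, only the last inequality applies to an upwards specification. Our coding is
\begin{equation}\label{eq:coding}
\varphi(Y)_v:=\min\big\{X_v^{+,V}:V\subset\VV\text{ finite}\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spec}, item 1]
Take finite sets $V_n\uparrow\VV$. For each $v$, the sequence $X_v^{+,V_n}$ is non-increasing. It is eventually constant if $S$ is finite, and this remains true almost surely for countable $S$. Indeed, for each $s$ the indicator of $\{X_v^{+,V_n}=s\}$ is eventually constant, so
\[
\Pr\big(X_v^{+,V_n}=s\text{ for all large }n\big)=\lim_{n\to\infty}\rho^+_{V_n}(\sigma_v=s)=\mu^+(\sigma_v=s),
\]
and these numbers sum to one. Every finite set lies in some $V_n$, so the minimum in~\eqref{eq:coding} exists almost surely and $\varphi(Y)=\lim_nX^{+,V_n}$. Hence $\varphi$ is measurable and $\varphi(Y)$ has law $\mu^+$. It is equivariant because $\Phi$ is equivariant and $\Gamma$ permutes the finite subsets of $\VV$.
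\end{proof}

\subsection{Finitary factors and the coding radius}

\begin{proof}[Proof of Theorem~\ref{thm:spec}, item 2]
Let $V=\VV_{v,r}$. Letting $W\uparrow\VV$ in~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:trap}
X_v^{-,V}\le\varphi(Y)_v\le X_v^{+,V}.
\end{equation}
Both bounds are functions of the labels in $V$, so $R_v\le r$ when they are equal. Therefore
\begin{equation}\label{eq:disagree}
\begin{aligned}
\Pr(R_v>r)\le\Pr\big(X_v^{-,V}\ne X_v^{+,V}\big)&\le\sum_{s\ne+}\Pr\big(X_v^{-,V}\le s<X_v^{+,V}\big)\\
&=\sum_{s\ne+}\big[\rho_V^+(\sigma_v>s)-\rho_V^-(\sigma_v>s)\big]\le(|S|-1)\,\delta_v(r).
\end{aligned}
\end{equation}
If $\mu^+=\mu^-$, then $\delta_v(r)\to0$ and the coding is finitary. The statement for $\mu^-$ follows by reversing the order on $S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:fk}.

\section{Space-time finitary codings}\label{sec:st}

We keep the coding~\eqref{eq:coding}, and let $Y_v(i)\in\{0,1\}^2$ consist of the $(i+1)$-st binary digits of $T_v$ and $U_v$. It remains to count the digits which the sampler reads.

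\begin{proof}[Proof of Theorem~\ref{thm:st}]
Let $V=\VV_{v,r}$ and $N=|V|$, and consider the two passes which produce $X^{+,V}$ and $X^{-,V}$. When a pass reaches a site $w$ in state $\xi$, it compares $U_w$ with the $|S|-1$ \emph{thresholds} $\rho^\xi(\sigma_w\le s)$, $s\ne+$. Let $B$ be the event that
\begin{itemize}
\item two of the numbers $T_w$, $w\in V$, have the same first $m$ digits, or
\item in one of the passes, some $U_w$ is within $2^{-m}$ of one of its thresholds.
\end{itemize}
The thresholds at $w$ are functions of $T$ and $(U_u)_{u\ne w}$, so they are independent of $U_w$. Hence
\[
\Pr(B)\le\tbinom N2\,2^{-m}+2N(|S|-1)\,2^{1-m}\le4|S|N^2\,2^{-m}.
\]

Suppose that $B$ does not occur, and resample everything except the first $m$ digits of $T_w$ and $U_w$ for $w\in V$. The order on $V$ is unchanged, and each $U_w$ with $w\in V$ moves by at most $2^{-m}$. By induction along each pass, every step has the same thresholds and writes the same spin as before. So $X^{+,V}$ and $X^{-,V}$ are unchanged. If they agree at $v$, then $\varphi(Y)_v$ is unchanged by~\eqref{eq:trap}, and $R_v^*\le m$ because $r\le m$. Together with~\eqref{eq:disagree}, this proves~\eqref{eq:st}.

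If $\mu^+=\mu^-$, let $m\to\infty$ and then $r\to\infty$ to see that $R_v^*$ is almost surely finite. If all degrees are at most $\Delta$, then $N\le(\Delta+1)^r$. Choose an integer $L$ with $2^L\ge2(\Delta+1)^2$ and take $r=\lfloor m/L\rfloor$. Then $N^22^{-m}\le2^{-r}$, so under weak spatial mixing both terms in~\eqref{eq:st} decay exponentially in $m$, uniformly in $v$.
\end{proof}

\section{Codings from finite-valued \iid\ processes}\label{sec:fv}

The passage from space-time codings to finite-valued codings follows~\cite[Section~7]{HS}. It uses the following case of a result of Spinka. Let
\[
K_n:=\{(u,i)\in\Z^d\times\Z:\|u\|_1\le n,\ 0\le i\le n\}.
\]

\begin{proposition}[{\cite[Section~3]{S}}]\label{prop:spinka}
Let $(Y_v(i))_{v\in\Z^d,\,i\ge0}$ be \iid\ and finite-valued. Let $\kappa_0$ be a stopping time, with exponential tails, for the filtration generated by the restrictions of $Y$ to the sets $K_n$. Let $\kappa_v$ be obtained by applying the same stopping rule around $v$. Then, for any integer $M>\E|K_{\kappa_0}|$, the field $Y^\kappa$ given by
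\[
Y^\kappa_v:=\big(Y_{v+u}(i)\big)_{(u,i)\in K_{\kappa_v}}
\]
is a translation-equivariant finitary factor of $\big((Y_v(i))_{0\le i<M}\big)_{v\in\Z^d}$ with stretched-exponential tails.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:fv}]
First let $G=\Z^d$, and take the coding of Theorem~\ref{thm:st}. Up to a null set, $\{R_0^*\le n\}$ is the union of those cylinders over $K_n$ on which $\varphi(Y)_0$ is almost surely constant. Thus $\kappa_v:=R_v^*$ satisfies the hypotheses of Proposition~\ref{prop:spinka}, and $\E|K_{\kappa_0}|<\infty$. Moreover, $\varphi(Y)_v$ is almost surely a fixed function of $Y^\kappa_v$. Applying this function at each site to the factor given by the proposition yields the required coding.

For the line graph, group the $d$ edges $\{v,v+e_j\}$, $1\le j\le d$, at the vertex $v$, where $e_1,\dots,e_d$ is the standard basis. Doing so for both the labels and the output commutes with translations and changes distances by at most one. The previous paragraph then gives a coding from the grouped variables with $i<M$. Ungrouping them gives a finite-valued \iid\ process on the edges.
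\end{proof}

\end{document}
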